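# Semileptonic $\Omega_b\to\Omega_c\ell\bar\nu_\ell$ transition from non-forward heavy quark sum rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the decay $\Omega_b\to\Omega_c\ell\bar\nu_\ell$ with sum rules that need no model of the baryon or of the continuum. In the heavy quark limit we derive new lower and upper bounds on the Isgur–Wise functions, valid at every recoil. They depend only on the energy of the light cloud, the kinetic energy of the heavy quark and the gap to the states of opposite parity. In this limit they confine the widths to $(0.59\text{–}1.11)\times10^{-14}$ GeV for $\ell=e,\mu$ and $(2.52\text{–}3.31)\times10^{-15}$ GeV for $\ell=\tau$. We then add the $1/m_Q$ current and kinetic corrections, using a published lattice charge radius, and estimate $\Gamma_{e,\mu}=(0.65\pm0.16)\times10^{-14}$ GeV, $\Gamma_\tau=(2.6\pm0.4)\times10^{-15}$ GeV and $R_{\Omega_c}=0.40\pm0.04$. The relative errors are about two to three times smaller than those of the first three-point sum rule calculation, which gave $R_{\Omega_c}=0.29^{+0.06}_{-0.05}$.

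## I. INTRODUCTION

The excess seen in $B\to D^{(*)}\tau\bar\nu$ [1] has motivated tests of lepton flavor universality with other $b$ hadrons, and LHCb has carried out such a test with $\Lambda_b$ [2]. The $\Omega_b$ offers a different one, since its light degrees of freedom, or cloud, carry spin one. The quantity to be predicted is

$$R_{\Omega_c}=\frac{\Gamma[\Omega_b\to\Omega_c\tau\bar\nu_\tau]}{\Gamma[\Omega_b\to\Omega_c(e,\mu)\bar\nu]}.\tag{1}$$

The decay has been treated with quark model form factors [3–5], in the large $N_c$ limit [6] and with three-point QCD sum rules [7,8]. Neishabouri, Azizi and Moshfegh [7] obtained the widths with errors of about 50% and $R_{\Omega_c}=0.29^{+0.06}_{-0.05}$. References [6] and [4] found $0.30$ and $0.37$. We know of no lattice calculation of this transition. The model independent constraints derived for it are a Bjorken bound [9] and bounds at zero recoil [10].

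More is known about heavy hadrons in general. The Bjorken [11], Voloshin [12] and kinetic energy [13] sum rules bound the slope of the Isgur–Wise function from both sides. The forward moments at finite recoil are given in Ref. [14], and Chow [15] obtained a lower bound at finite recoil from a parity sum rule. Non-forward sum rules were introduced by Uraltsev [16] and developed by the Orsay group for clouds of spin 0 and 1/2 [17,18].

Our aim is to combine the non-forward energy sum rule with the spectral gap and the kinetic energy. This gives the new bounds (15), (18) and (20). They are especially useful for $\Omega_Q$, whose cloud is heavy and whose slope is therefore large. These bounds are derived in the heavy quark limit with hard gluon corrections neglected. Our numbers at the physical quark masses are estimates with an error budget, and are not strict bounds.

Section II derives the bounds. Section III fixes the inputs and the form factors, and Sec. IV gives the widths and branching ratios. Section V concludes. Three appendices contain the details.

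## II. HEAVY QUARK SUM RULE CALCULATIONS

We evaluate a correlation function of two heavy quark currents, first with hadronic states and then with the operator product expansion, and match the two results.

### A. Phenomenological side

Let $M,v$ and $M',v'$ be the masses and velocities of $\Omega_b$ and $\Omega_c$. We write $w=v\cdot v'=\cosh\theta$, $t=\tanh(\theta/2)$, $r=M'/M$ and $\kappa=(1-r)/(1+r)$. The form factors are defined as in Ref. [7]:

$$\begin{aligned}\langle\Omega_c|\bar c\gamma^\mu b|\Omega_b\rangle&=\bar u'\,[F_1\gamma^\mu+F_2v^\mu+F_3v'^\mu]\,u,\\ \langle\Omega_c|\bar c\gamma^\mu\gamma_5 b|\Omega_b\rangle&=\bar u'\,[G_1\gamma^\mu+G_2v^\mu+G_3v'^\mu]\gamma_5\,u.\end{aligned}\tag{2}$$

The rate is diagonal in the helicity combinations $f_\perp=F_1$, $g_\perp=G_1$ and

$$\begin{aligned}f_+&=F_1+\frac{(w+1)(rF_2+F_3)}{1+r},& f_0&=F_1+\frac{(1-rw)F_2+(w-r)F_3}{1-r},\\ g_+&=G_1-\frac{(w-1)(rG_2+G_3)}{1-r},& g_0&=G_1-\frac{(1-rw)G_2+(w-r)G_3}{1+r}.\end{aligned}\tag{3}$$

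In the heavy quark limit each matrix element is a quark spin factor times an overlap of clouds [19]. Let $|\theta,\lambda\rangle$ be the ground state cloud, with $j^P=1^+$ and rest energy $\bar\Lambda$, moving along $z$ with rapidity $\theta$ and $J_z=\lambda$. Then

$$\langle\theta',\lambda|\theta,\lambda\rangle=\xi_\lambda\big(\cosh(\theta-\theta')\big),\qquad \xi\equiv\tfrac13(\xi_L+2\xi_T),\tag{4}$$

where $L$ denotes $\lambda=0$ and $T$ denotes $\lambda=\pm1$. Parity makes these functions real, and $\xi_{L,T}(1)=1$. In the notation of Ref. [9], $\xi_T=\xi_1$ and $\xi_L=w\xi_1-(w^2-1)\xi_2$. The slope is $\rho^2=-\xi'(1)$.

The $1/m_Q$ corrections to the current introduce one more function $\eta(w)$; see Ref. [20] for the $1/m_c$ analysis. With $\epsilon_Q=1/(2m_Q)$ and $\epsilon_\pm=\epsilon_c\pm\epsilon_b$, Appendix A gives

$$\begin{aligned}f_+&=\xi+\kappa\,\epsilon_-\big(\bar\Lambda\xi-\tfrac43\eta\big),& g_+&=\tfrac13(\xi_L-2\xi_T)\Big(1+\frac{t^2}{\kappa}\epsilon_-\bar\Lambda\Big),\\ f_0&=\xi+\frac{t^2}{\kappa}\epsilon_-\big(\bar\Lambda\xi-\tfrac43\eta\big),& g_0&=\tfrac13(\xi_L-2\xi_T)\big(1+\kappa\,\epsilon_-\bar\Lambda\big),\\ f_\perp&=-\tfrac13\big[\xi_L+\epsilon_+(\bar\Lambda\xi_L-2\eta)\big],& g_\perp&=-\tfrac13\big[\xi_L+t^2\epsilon_+(\bar\Lambda\xi_L-2\eta)\big].\end{aligned}\tag{5}$$

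For $\xi_L=\xi_T$ and $\eta=0$ these reduce to the tree level large $N_c$ expressions of Ref. [6].

To constrain $\xi_{L,T}$, take two arbitrary heavy hadrons $i,f$ and an arbitrary intermediate velocity $v$, and consider

$$\Pi(T)=\int_{v\cdot x=-T}d^3x\;\langle f,v_f|\,[\bar h_{v_f}\Gamma_2h_v](0)\,[\bar h_v\Gamma_1h_{v_i}](x)\,|i,v_i\rangle ,\tag{6}$$

where $h_v$ is the static quark field. We insert the hadrons $n$ of velocity $v$, with cloud energies $\bar\Lambda_n$. Dropping the quark spin factor, we get

$$\Pi^{\rm Phys.}=\sum_n e^{-iT(\bar\Lambda_n-\bar\Lambda_i\,v\cdot v_i)}\,\langle f,v_f|n,v\rangle\langle n,v|i,v_i\rangle .\tag{7}$$

The sum includes the continuum.

### B. QCD side

The propagator of $h_v$ is a Wilson line from $-Tv$ to $0$. With the same spin factor dropped,

$$\Pi^{\rm QCD}=\langle f,v_f|\,\bar h_{v_f}\,e^{iT\,v\cdot iD}\,h_{v_i}\,|i,v_i\rangle .\tag{8}$$

As in Ref. [17], we neglect hard gluons, and we understand all parameters to be defined with a cutoff of 1 GeV. The neglected terms shift the slope by amounts of order $8\alpha_s/9\pi\approx0.1$ [14,21].

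Define the cloud momentum $P^\mu=\bar\Lambda_iv_i^\mu-iD^\mu$. Matching powers of $T$ gives

$$\sum_n\bar\Lambda_n^k\,\langle f,v_f|n,v\rangle\langle n,v|i,v_i\rangle=\langle f,v_f|(v\cdot P)^k|i,v_i\rangle .\tag{9}$$

For $k=0$, this says that the clouds of any one velocity form a complete set in a common Hilbert space. For $k=1$, it says that $v\cdot P$ is their Hamiltonian. With $H=P^0$, and suppressing $\lambda$,

$$(H\cosh\theta-P_z\sinh\theta)\,|\theta\rangle=\bar\Lambda\,|\theta\rangle .\tag{10}$$

For $k=2$, averaged over $\lambda$, it gives $\|P_z|0\rangle\|^2=\mu_\pi^2/3$, where $\mu_\pi^2$ is the mean squared momentum of the heavy quark.

Applying Eq. (10) once to $|\theta\rangle$ and once to $\langle\theta'|$ gives two linear equations for the matrix elements of $H$ and $P_z$. In terms of the scaled excitation energy $E=2(H-\bar\Lambda)/\bar\Lambda$, their solution is

$$\langle\theta'|E|\theta\rangle=\frac{4\sinh(\theta/2)\sinh(\theta'/2)}{\cosh[(\theta-\theta')/2]}\,\langle\theta'|\theta\rangle .\tag{11}$$

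We now introduce two vectors whose parity is opposite to that of the ground state,

$$|g\rangle=\tfrac12\big(|\theta\rangle-|-\theta\rangle\big),\qquad |u\rangle=\partial_\theta|\theta\rangle\big|_{\theta=0}.$$

With $\beta=2t\,\xi(w)$, Eqs. (4) and (11) give

$$\begin{aligned}\langle u|u\rangle&=\rho^2,&\langle u|g\rangle&=-\sqrt{w^2-1}\;\xi'(w),&\langle g|g\rangle&=\tfrac12\big[1-\xi(2w^2-1)\big],\\ \langle u|E|u\rangle&=1,&\langle u|E|g\rangle&=\beta,&\langle g|E|g\rangle&=\frac{w-1}{w}\big[w+1-2\langle g|g\rangle\big].\end{aligned}\tag{12}$$

These relations hold for each $\xi_\lambda$. They also hold for the average $\xi$ if we take $|\theta\rangle=3^{-1/2}\bigoplus_\lambda|\theta,\lambda\rangle$. The first column contains the Bjorken and Voloshin sum rules. Meson versions of the second column appear in Refs. [17,18], and the expression for $\langle g|g\rangle$ is Chow's sum rule [15].

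### C. Bounds on the form factors

Let $\Delta$ be the lowest excitation energy in the sector of opposite parity. Choose any positive $a_\pm$ such that

$$a_-\le\frac{3\bar\Lambda^2}{4\mu_\pi^2},\qquad a_+\ge\frac{\bar\Lambda}{2\Delta}.\tag{13}$$

Then $a_+E-1\ge0$ in that sector. Differentiating Eq. (10) gives $(H-\bar\Lambda)|u\rangle=P_z|0\rangle$, so $\|Eu\|^2\le1/a_-$ for the average. It follows that

$$0\le\|(1-a_-E)u\|^2\le\rho^2-a_-,\qquad 0\le\langle u|(a_+E-1)|u\rangle=a_+-\rho^2 .\tag{14}$$

This is the known window $a_-\le\rho^2\le a_+$ [12,13]. We now extend it to finite recoil.

*Lower bound.* By Eq. (12), the inequality $\langle g|g\rangle\le a_+\langle g|E|g\rangle$ is linear in $\xi_\lambda(2w^2-1)$. Solving it and renaming the argument, we obtain

$$\boxed{\;\xi_{L,T}(w)\ge\xi_{\min}(w)=\frac{1-2a_+(y-1)}{1+2a_+(y-1)/y},\qquad y=\sqrt{\frac{w+1}{2}}\;}\tag{15}$$

*Shape.* From here on we work with the average $\xi$. Put $|d\rangle=|g\rangle-\beta|u\rangle$, so that $\langle u|E|d\rangle=0$. The Cauchy–Schwarz inequality applied to $\beta=\langle Eu|g\rangle$ gives $\langle g|g\rangle\ge a_-\beta^2$. Therefore

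$$\begin{aligned}\langle d|E|d\rangle&=\langle g|E|g\rangle-\beta^2\le(w-1)D(w),\\ D(w)&=\frac{w+1}{w}-\frac{4\xi^2}{w+1}\Big(1+2a_-\frac{w-1}{w}\Big).\end{aligned}\tag{16}$$

Next consider the overlap

$$s=\langle u|d\rangle=-\sqrt{w^2-1}\,\Big[\xi'+\frac{2\rho^2}{w+1}\xi\Big].$$

Since $\langle u|E|d\rangle=0$, we can write it as $\langle(1-a_-E)u|d\rangle$ or as $-\langle u|(a_+E-1)|d\rangle$. Applying Cauchy–Schwarz to each form and using Eq. (14), we find

$$s^2\le(\rho^2-a_-)\|d\|^2,\qquad s^2\le(a_+-\rho^2)\big(a_+\langle d|E|d\rangle-\|d\|^2\big).\tag{17}$$

Multiply the first inequality by $a_+-\rho^2$ and the second by $\rho^2-a_-$, and add them. The unknown norm cancels, leaving

$$(a_+-a_-)\Big[\xi'+\frac{2\rho^2}{w+1}\xi\Big]^2\le a_+(\rho^2-a_-)(a_+-\rho^2)\,\frac{D(w)}{w+1}.\tag{18}$$

If the slope reaches either end of its window, Eq. (17) forces $s=0$ for all $w$. The function is then completely fixed:

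$$\xi(w)=\Big(\frac{2}{w+1}\Big)^{2\rho^2}.\tag{19}$$

Inside the window, Eq. (18) limits the departure from this familiar ansatz. A power law of this kind was previously derived for mesons at the special slope $3/4$ [18]. Our argument is a relativistic analogue of the characterization of the Gaussian distribution by a saturated Poincaré inequality [22].

*Upper bound.* We use the first inequality of (17), complete a square, and then use $\|d\|^2\le a_+\langle d|E|d\rangle$:

$$\begin{aligned}\beta\langle u|g\rangle=\rho^2\beta^2+\beta s&\ge a_-\beta^2+\Big(|\beta|\sqrt{\rho^2-a_-}-\tfrac12\|d\|\Big)^2-\tfrac14\|d\|^2\\ &\ge a_-\beta^2-\tfrac14a_+(w-1)D .\end{aligned}$$

The left side equals $-(w-1)(\xi^2)'$, and $\beta^2=4\xi^2(w-1)/(w+1)$. The result is therefore linear in $\xi^2$:

$$(\xi^2)'\le-\Big[\frac{n}{w+1}-\frac{2a_-a_+}{w}\Big]\xi^2+\frac{a_+(w+1)}{4w},\qquad n=4a_-+a_++4a_-a_+ .$$

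We divide by $\Phi(w)=w^{2a_-a_+}[2/(w+1)]^{n}$ and integrate from $\xi(1)=1$:

$$\boxed{\;\xi^2(w)\le\xi^2_{\max}(w)=\Phi(w)\Big[1+\frac{a_+}{4}\int_1^w\frac{(x+1)\,dx}{x\,\Phi(x)}\Big]\;}\tag{20}$$

The slopes of $\xi_{\min}$ and $\xi_{\max}$ are exactly $a_+$ and $a_-$. The spin of the cloud entered only through the average over $\lambda$, so Eqs. (15)–(20) apply to the cloud overlaps of any ground state heavy hadron with a gap.

## III. NUMERICAL ANALYSIS OF THE FORM FACTORS

The inputs are listed in Table I. The baryon masses, $|V_{cb}|$ and the lifetime are those of Ref. [7], to allow a direct comparison. A bar on a mass denotes a spin average. For $\bar m_{\Omega_b}$ we scale the $\Omega_c^*$–$\Omega_c$ splitting by the ratio of the $B$ and $D$ hyperfine splittings.

**Table I.** Input parameters.

| Parameter | Value |
|---|---|
| $M,\ M',\ m_\tau$ | 6.045, 2.695, 1.777 GeV [23] |
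| $\bar m_{\Omega_b},\ \bar m_{\Omega_c},\ \bar m_B,\ \bar m_D$ | 6.060, 2.742, 5.313, 1.973 GeV |
| $m_{\Xi_b}+m_K$ | 6.290 GeV [23] |
| $m_b^{\rm kin}$ at 1 GeV | $4.573\pm0.012$ GeV [24] |
| $\mu_\pi^2(B)$ at 1 GeV | $0.477\pm0.056$ GeV$^2$ [24] |
| $\lvert V_{cb}\rvert$ | $(39\pm1.1)\times10^{-3}$ |
| $\tau_{\Omega_b}$ | 1.64 ps |

In the $1/m_Q$ terms we use $m_Q=\bar m_{\Omega_Q}-\bar\Lambda$, that is, $m_c=1.32$ GeV and $m_b=4.63$ GeV. As in Ref. [25], the mass formula $\bar m=m_Q+\bar\Lambda+\epsilon_Q\mu_\pi^2$ relates the baryon to the meson:

$$\mu_\pi^2=\mu_\pi^2(B)+\frac{(\bar m_{\Omega_c}-\bar m_D)-(\bar m_{\Omega_b}-\bar m_B)}{\epsilon_-}=0.56\pm0.06\ {\rm GeV}^2 .$$

With $m_b^{\rm kin}$ it also gives $\bar\Lambda=1.43\pm0.02$ GeV. We identify these numbers with their static values.

For the gap we take the lowest isospin conserving threshold, $\Xi_b\bar K$, which gives $\Delta=0.23$ GeV. This assumes that no negative parity state is bound below that threshold. The excited $\Omega_c$ and $\Omega_b$ states seen by LHCb all lie above their $\Xi_Q\bar K$ thresholds [26].

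The central values of the two ratios in Eq. (13) are then 2.7 and 3.1. Moving each outward by about two standard deviations, we adopt

$$a_-=2.2,\qquad a_+=3.2 .\tag{21}$$

Table II compares our bounds with those that the earlier sum rules give for the same inputs. Chow's relation implies $\xi(2w^2-1)\ge2\xi^2(w)-1$, and hence $\xi\ge\cos(\sqrt{a_+}\,\theta)$ in the physical region. The forward moments [14] assign the excitation energy a mean $\bar\Lambda(w-1)$ and a variance $(w^2-1)\mu_\pi^2/3$. By the one-sided Chebyshev inequality, they imply $\xi^2\le1/(1+4a_-t^2)$.

**Table II.** Bounds on $\xi(w)$ in the heavy quark limit. The last row is $q^2=0$.

| $w$ | Earlier lower bound | $\xi_{\min}$ | $\xi_{\max}$ | Earlier upper bound |
|---|---|---|---|---|
| 1.1 | 0.701 | 0.729 | 0.810 | 0.839 |
| 1.2 | 0.442 | 0.530 | 0.674 | 0.745 |
| 1.3 | 0.216 | 0.375 | 0.584 | 0.682 |
| 1.344 | 0.125 | 0.316 | 0.555 | 0.660 |

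The allowed band is about halved. The extremal function found in Ref. [17] for a spinless cloud, taken at slope 3.2, equals 0.50 at $w=1.2$ and also lies below $\xi_{\min}$.

These results test the form factors used earlier. The large $N_c$ function $0.99\,e^{-1.3(w-1)}$ of Ref. [6] equals 0.76 at $w=1.2$ and violates the upper bound. The preferred fits of Ref. [7], given in its Table II, yield $f_0\approx0.08$ and $g_\perp\approx-0.02$ at zero recoil. Equation (5) requires $1$ and $-1/3$ there, up to $O(\alpha_s,1/m_Q^2)$ terms.

At finite mass, the kinetic operator perturbs the cloud, and its effect can be absorbed into $\xi_{L,T}$. Appendix B shows that the corrected slope still satisfies $\rho^2\ge a_-$, while its upper limit increases. To first order, the slope for a $Q\to Q'$ transition is linear in $\epsilon_Q+\epsilon_{Q'}$. Hence

$$\rho^2_{bc}=\tfrac12\Big(1-\frac{m_c}{m_b}\Big)\rho^2_\infty+\tfrac12\Big(1+\frac{m_c}{m_b}\Big)\rho^2_{cc},\tag{22}$$

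where $\rho_\infty^2=2.7\pm0.5$ is the static slope from Eq. (21).

The elastic slope $\rho^2_{cc}$ can be read off existing lattice data. In the Breit frame, the charge form factor of the charm quark equals $\xi$ (Appendix A). Since $Q^2=2m^2(w-1)$ for a baryon of mass $m$, we have $\rho^2_{cc}=m^2\langle r^2\rangle_c/3$.

Can *et al.* [27] find $\langle r^2\rangle_c=0.064(11)$ fm$^2$ for $\Omega_c$ and $0.062(5)$ fm$^2$ for $\Omega_c^*$. We average the slopes with weights 1:2, which cancels the first order chromomagnetic term. The result is $4.03(32)$ with the physical masses and $4.26(33)$ with the simulated ones. That calculation used one lattice spacing, so we add a 15% systematic error and take $\rho^2_{cc}=4.1\pm0.7$. This independently supports a steep form factor. Equation (22) gives

$$\rho^2_{bc}=3.6\pm0.5 .\tag{23}$$

Our central form factors are Eq. (5), with $\xi_L=\xi_T$ given by the power law (19) at this slope. Appendix A shows that $\eta(1)$ is a weighted excitation energy of the P-wave states. We therefore take $\eta=(0.35\pm0.35\ {\rm GeV})\,\xi$. At $q^2=0$ the central values are $f_+=f_0=0.35$, $g_+=g_0=-0.12$, $f_\perp=-0.14$ and $g_\perp=-0.11$.

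## IV. DECAY WIDTH AND BRANCHING RATIO

Let $\delta=m_\ell^2/q^2$, $z=t^2/\kappa^2$ and $\hat q^2=q^2/(M-M')^2$. In terms of the form factors (3), the standard helicity formula used in Ref. [7] becomes

$$\frac{d\Gamma}{dw}=\Gamma_0\sqrt{w^2-1}\,(w+1)(1-\delta)^2\,\mathcal W,\tag{24}$$

where

$$\Gamma_0=\frac{G_F^2|V_{cb}|^2M'^3(M-M')^2}{24\pi^3}=6.11\times10^{-14}\ {\rm GeV},$$

$$\mathcal W=\Big(1+\frac\delta2\Big)\Big[zf_+^2+g_+^2+2\hat q^2\big(t^2f_\perp^2+g_\perp^2\big)\Big]+\frac{3\delta}{2}\big[f_0^2+zg_0^2\big].$$

We neglect $m_e$ and $m_\mu$.

In the heavy quark limit, Eqs. (15) and (20) confine $(\xi_L,\xi_T)$ to a triangle at each $w$. Appendix C finds the extremes of $\mathcal W$ on this triangle and integrates them over the physical phase space. For $|V_{cb}|=0.039$ the result is

$$0.59\le\frac{\Gamma_{e,\mu}}{10^{-14}\ {\rm GeV}}\le1.11,\qquad 2.52\le\frac{\Gamma_\tau}{10^{-15}\ {\rm GeV}}\le3.31 .\tag{25}$$

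These intervals use neither a parametrization of the form factors nor lattice input.

At the physical masses we use the form factors of Sec. III. We also compute the ratio $R^{\rm cut}$, in which both widths are restricted to $q^2>7$ GeV$^2$. Common cuts of this type were proposed for mesons in Ref. [28].

Table III gives the error budget. The shape variation changes $\xi$ by about 12% at $q^2=0$. This is the amount by which $\xi_{\min}$ and $\xi_{\max}$ depart there from power laws of the same slopes. The fifth and sixth rows represent the omitted radiative, chromomagnetic and $1/m_Q^2$ terms. The sizes of these variations are estimates, and we add them in quadrature.

**Table III.** Relative uncertainties in percent, symmetrized.

| Variation | $\Gamma_{e,\mu}$ | $\Gamma_\tau$ | $R_{\Omega_c}$ | $R^{\rm cut}$ |
|---|---|---|---|---|
| $\rho^2_{bc}=3.6\pm0.5$ | 17.7 | 10.2 | 7.4 | 0.5 |
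| Shape, $\xi\to\xi\,e^{\pm(w-1)^2}$ | 8.5 | 2.8 | 5.7 | 0.2 |
| $\eta/\xi=0.35\pm0.35$ GeV | 7.3 | 4.7 | 2.5 | 1.7 |
| Slopes of $\xi_L$ and $\xi_T$ differing by $\pm1$ | 3.8 | 1.5 | 2.3 | 0.1 |
| Half of the $\epsilon_\pm$ correction | 7.5 | 4.9 | 3.1 | 1.6 |
| Normalization, vector $\pm5\%$ and axial $\pm10\%$ | 9.2 | 9.0 | 0.9 | 4.7 |
| $\lvert V_{cb}\rvert$ | 5.6 | 5.6 | 0 | 0 |
| Total | 25 | 17 | 10 | 5 |

The widths and branching ratios are shown in Table IV. The branching ratios carry no lifetime error and scale with $\tau_{\Omega_b}$, which has recently been remeasured [29].

**Table IV.** Decay widths and branching ratios.

| | $\Gamma_{e,\mu}$ ($10^{-14}$ GeV) | $\Gamma_\tau$ ($10^{-15}$ GeV) | $Br_{e,\mu}$ (%) | $Br_\tau$ (%) |
|---|---|---|---|---|
| Present work | $0.65\pm0.16$ | $2.62\pm0.43$ | $1.62\pm0.41$ | $0.65\pm0.11$ |
| Three-point sum rules [7] | $1.10^{+0.66}_{-0.52}$ | $3.11^{+1.71}_{-1.43}$ | $2.74^{+1.64}_{-1.29}$ | $0.78^{+0.43}_{-0.36}$ |
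| Large $N_c$ [6] | – | 4.83 | – | 1.21 |

For the ratios we find

$$R_{\Omega_c}=0.40\pm0.04,\qquad R^{\rm cut}=0.87\pm0.05 .\tag{26}$$

Compared with Ref. [7], the relative error falls from 54% to 25% for $\Gamma_{e,\mu}$, from 50% to 17% for $\Gamma_\tau$, and from 19% to 10% for $R_{\Omega_c}$. The widths agree within errors.

Our ratio is larger because a steep form factor suppresses the low $q^2$ region, which is open only to the light leptons. It agrees with the value 0.37 of Ref. [4]. Reference [6] also assigns a 10% error to its value 0.30, but that value rests on a form factor excluded by Table II. We have not made a numerical comparison with Refs. [5,8].

For $\rho^2_{bc}=2.2$, $3.1$ and $4.1$, the power law gives $R_{\Omega_c}=0.32$, $0.37$ and $0.43$. The first of these slopes is the smallest allowed without any lattice input. The ratio $R^{\rm cut}$ keeps two thirds of the $\tau$ events and is almost independent of the slope.

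## V. CONCLUSION

We have derived lower and upper bounds on the Isgur–Wise functions at all recoils from the cloud energy, the kinetic energy and the parity gap. We have also shown that saturating either slope bound forces the power law (19). For $\Omega_b\to\Omega_c$ the new bounds halve the band allowed by the earlier sum rules, and they bound both widths from both sides in the heavy quark limit.

With the current and kinetic $1/m_Q$ corrections we estimate $R_{\Omega_c}=0.40\pm0.04$. A measured value near 0.4 would therefore not by itself indicate new physics. The largest error comes from the charm charge radius of $\Omega_c^{(*)}$, and a continuum lattice calculation of that elastic quantity would reduce it directly.

## APPENDIX A: CORRECTIONS TO THE CURRENT

We work in the frame where the initial and final rapidities are $-\theta/2$ and $+\theta/2$. On the cloud spin, the overlap is the matrix $\Xi={\rm diag}(\xi_T,\xi_L,\xi_T)$.

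Equation (10) fixes the matrix element of $P^\mu$ in the $(v,v')$ plane to be $\bar\Lambda\,\Xi\,(v+v')^\mu/(w+1)$. For the transverse components, rotations about $z$ and reflections allow the structures $\varepsilon_{ij}J_j$ and $\{J_z,J_i\}$. Parity and hermiticity make the matrix antihermitian, and time reversal then removes the second structure. Thus

$$\langle P_x\rangle=-it\eta J_y,\qquad\langle P_y\rangle=it\eta J_x .\tag{A1}$$

In the rest frame of each baryon, the quark spinor has a lower component $\epsilon_Q\,\boldsymbol\sigma\cdot\mathbf k$, with $\mathbf k=-\mathbf P$. Define $Y=\sigma_xJ_x+\sigma_yJ_y$ and $S=\bar\Lambda\Xi+\eta Y$. Then $\boldsymbol\sigma\cdot\mathbf k=-t\sigma_zS$ for the $b$ quark and $\boldsymbol\sigma\cdot\mathbf k'=tS\sigma_z$ for the $c$ quark. Boosting the two spinors gives, with $y=\cosh(\theta/2)$,

$$\begin{aligned}V^0&=\Xi,\qquad V^z=t\epsilon_-S,\qquad A^z=\sigma_z\Xi,\qquad A^0=t(\epsilon_cS\sigma_z-\epsilon_b\sigma_zS),\\ V^\perp&=yt\,[\sigma_z\sigma_\perp\Xi+\epsilon_b\,\sigma_z\sigma_\perp S+\epsilon_c\,S\sigma_z\sigma_\perp],\\ A^\perp&=y\,[\sigma_\perp\Xi+t^2(\epsilon_b\,\sigma_\perp S+\epsilon_c\,S\sigma_\perp)].\end{aligned}\tag{A2}$$

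We project on $q^\mu$ and on the longitudinal polarization. Between spin-up baryons this gives

$$f_0=V^0+\frac t\kappa V^z,\quad f_+=V^0+\frac\kappa tV^z,\quad g_+=A^z+\frac t\kappa A^0,\quad g_0=A^z+\frac\kappa tA^0 .$$

The form factors $f_\perp$ and $g_\perp$ are the spin-flip elements of the two brackets in (A2), with $\sigma_\perp\to\sigma_+=(\sigma_x+i\sigma_y)/2$.

The baryon states are

$$|{\Uparrow}\rangle=\sqrt{\tfrac23}\,|1,\downarrow\rangle-\sqrt{\tfrac13}\,|0,\uparrow\rangle,\qquad|{\Downarrow}\rangle=\sqrt{\tfrac13}\,|0,\downarrow\rangle-\sqrt{\tfrac23}\,|-1,\uparrow\rangle .$$

In $|{\Uparrow}\rangle$, the operators $\Xi$, $\sigma_z\Xi$, $Y$ and $\sigma_zY$ have expectation values $\xi$, $(\xi_L-2\xi_T)/3$, $-4/3$ and $0$. The spin-flip elements of $\sigma_+\Xi$, $\sigma_+Y$ and $Y\sigma_+$ are $-\xi_L/3$, $2/3$ and $2/3$. Substitution gives Eq. (5).

To interpret $\eta(1)$, write $|\theta\rangle=e^{\theta B_z}|0\rangle$. The antihermitian boost generators obey

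$$[H,B_i]=P_i,\qquad[P_i,B_j]=\delta_{ij}H,\qquad[B_z,B_x]=iJ_y .\tag{A3}$$

Expanding Eq. (A1) to first order in $\theta$ gives

$$\langle B_z(H-\bar\Lambda)B_x-B_x(H-\bar\Lambda)B_z\rangle=i\eta(1)J_y .$$

Without the factors $H-\bar\Lambda$, the left side equals $iJ_y$. These are the spin one versions of Uraltsev's sum rules [16]. If one nearly degenerate P-wave multiplet dominates, $\eta(1)$ equals its excitation energy. The states of Ref. [26] have excitation energies of 0.25–0.38 GeV.

## APPENDIX B: THE SLOPE AT FINITE QUARK MASS

The kinetic term replaces the cloud by the ground state $\psi$ of $H_Q=H+\epsilon_Q\mathbf P^2$. The slope becomes $\rho^2_{QQ}=\|B_z\psi\|^2$, with an average over $\lambda$ understood.

The variational principle for $H$ gives $\langle H\rangle_\psi\ge\bar\Lambda$. The variational principle for $H_Q$ gives $\langle H_Q\rangle_\psi\le\bar\Lambda+\epsilon_Q\mu_\pi^2$. Together they imply $\langle\mathbf P^2\rangle_\psi\le\mu_\pi^2$. By Eq. (A3),

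$$\bar\Lambda\le\langle[P_z,B_z]\rangle_\psi\le2\|P_z\psi\|\,\|B_z\psi\|,$$

so $\rho^2_{QQ}\ge3\bar\Lambda^2/(4\mu_\pi^2)\ge a_-$.

For the upper limit, let $\Delta_Q$ be the gap of $H_Q$. Then

$$2\Delta_Q\,\rho^2_{QQ}\le\langle[[H_Q,B_z],B_z]\rangle_\psi=\bar\Lambda+\frac{\bar\Lambda^2+\mu_\pi^2/3}{m_Q}+O(m_Q^{-2}).\tag{B1}$$

To first order, $\rho^2_{bc}=(\rho^2_{bb}+\rho^2_{cc})/2$. This gives $2.2\le\rho^2_{bc}\lesssim5.6$, which contains the value (23).

The same formulas can be tested on $\Lambda_b\to\Lambda_c$, where $\bar\Lambda\approx0.99$ GeV, $\mu_\pi^2\approx0.5$ GeV$^2$ and $\Delta=2m_\pi$. They give $1.5\lesssim\rho^2_{bc}\lesssim2.8$. The fit to LHCb and lattice data gives $2.04\pm0.08$ [30].

## APPENDIX C: PHASE SPACE INTEGRALS

For $\epsilon_\pm=0$,

$$\mathcal W=C_0\xi^2+\tfrac19C_1(2\xi_T-\xi_L)^2+\tfrac19C_2\xi_L^2,$$

where

$$C_0=\big(1+\tfrac\delta2\big)z+\tfrac{3\delta}2,\qquad C_1=1+\tfrac\delta2+\tfrac{3\delta}2z,\qquad C_2=(2+\delta)\,\hat q^2(1+t^2).$$

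This function is convex on the triangle $\xi_{L,T}\ge\xi_{\min}$, $\xi\le\xi_{\max}$.

At the corner $\xi_L=\xi_T=\xi_{\min}>0$, its two partial derivatives are positive multiples of $3C_0-C_1+C_2$ and $3C_0+C_1$. Both are positive because $1-\hat q^2\le z\le1$. The minimum is therefore at this corner.

The maximum is the larger of the values at the other two corners,

$$(\xi_L,\xi_T)=\Big(\xi_{\min},\ \tfrac12(3\xi_{\max}-\xi_{\min})\Big)\quad\text{and}\quad\big(3\xi_{\max}-2\xi_{\min},\ \xi_{\min}\big).$$

We integrate with Gaussian quadrature for the weight $\sqrt{w-1}$, so that $\Gamma/\Gamma_0=\sum_i\omega_i\mathcal W(w_i)$. The coefficients $\omega_i$ include the kinematic factor in Eq. (24). Table V lists all the terms.

**Table V.** Quadrature for Eq. (25) and for the central values in Table IV.

| Channel | $w_i$ | $\omega_i$ | $\mathcal W_{\min}$ | $\mathcal W_{\max}$ | $\mathcal W_{\rm central}$ |
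|---|---|---|---|---|---|
| $e,\mu$ | 1.0567 | 0.0750 | 0.342 | 0.388 | 0.363 |
| | 1.1894 | 0.2014 | 0.243 | 0.413 | 0.263 |
| | 1.3103 | 0.1656 | 0.137 | 0.420 | 0.160 |
| $\Gamma_{e,\mu}/\Gamma_0$ | | | 0.0973 | 0.1816 | 0.1067 |
| $\tau$ | 1.0260 | 0.01129 | 0.788 | 0.831 | 0.804 |
| | 1.0931 | 0.02760 | 0.719 | 0.889 | 0.746 |
| | 1.1730 | 0.01882 | 0.632 | 0.998 | 0.663 |
| | 1.2320 | 0.00119 | 0.608 | 1.218 | 0.652 |
| $\Gamma_\tau/\Gamma_0$ | | | 0.0414 | 0.0542 | 0.0429 |

As a check, we split the central integrals at $q^2=7$ GeV$^2$ and use different nodes. The high and low $q^2$ parts are $0.0324+0.0743$ for the light leptons and $0.0283+0.0146$ for $\tau$. Their sums agree with the table, and the ratio of the high $q^2$ parts is $R^{\rm cut}$.
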